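\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{Primitive equivalence and isomorphism of graph groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Primitive equivalence and explosion are known to preserve the groupoid of
a row-finite graph. We prove two converses. Two finite graphs have
isomorphic groupoids if and only if they can be exploded into primitively
equivalent graphs. For infinite graphs this fails. However, if each of the
two operations is allowed to run through all the vertices, then they still
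preserve the groupoid, and any two countable row-finite graphs with no
sinks and isomorphic groupoids are connected by at most 89 such operations.
\end{abstract}

\maketitle

%------------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------------

The algebra $\mathcal O_B$ of Cuntz and Krieger \cite{CK} can be read off
from the directed graph with vertex matrix $B$. In \cite{kprr} Kumjian,
Pask, Raeburn, and Renault extended the construction to infinite graphs
$E$ by way of a groupoid $\G_E$. Brownlowe, Carlsen, and Whittaker
\cite{bcw} later showed that $\G_E\cong\G_F$ exactly when some isomorphism
$C^*(E)\cong C^*(F)$ preserves the diagonal subalgebras. It is therefore
natural to look for operations on graphs which account for all pairs with
isomorphic groupoids.

In \cite{efw} Enomoto, Fujii, and Watatani introduced primitive
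equivalence of 0-1 matrices, and found that it classifies the simple
Cuntz-Krieger algebras of $3\times3$ matrices. In \cite{ds} Drinen and
Sieben proved that primitively equivalent row-finite graphs have isomorphic
groupoids, and that explosion, now usually called out-splitting, preserves
the groupoid as well. They asked whether the two operations together
generate groupoid isomorphism. They also gave two $4\times4$ matrices with
isomorphic algebras which are not primitively equivalent, and left open
whether these become so after they are exploded.

Since then, Matsumoto and Matui \cite{mm} have classified the groupoids of
irreducible matrices, and Carlsen, Eilers, Ortega, and Restorff \cite{ceor}
have identified stable isomorphism of the groupoids of shifts of finite
type with flow equivalence. For graphs with finitely many vertices, moves
which generate stable isomorphism and isomorphism of the $C^*$-algebras are
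given in \cite{errs} and \cite{aer}. Eilers and Ruiz \cite{er} conjectured
that three of these moves generate diagonal-preserving isomorphism, and
proved this in several cases, including finite graphs with gauge simple
algebras. For reducible matrices the problem is posed in
\cite[Question~5.1]{br}. These statements concern graphs with finitely many
vertices, and they allow any number of moves in any order. Here we treat
infinite graphs too, and we control the order and number of the moves.

In Section~\ref{sec-moves} we define triangular transfers and iterated
explosions. A triangular transfer runs once through the vertices, changing
each row by primitive transfers which use only the rows before it. An
iterated explosion is a sequence of explosions which divides each vertex
finitely often. Both preserve the groupoid.

Section~\ref{sec-markers} contains the main construction. In
Section~\ref{sec-finite} we use it to show that two finite graphs have
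isomorphic groupoids if and only if they have primitively equivalent
iterated explosions (Theorem~\ref{thm-finite}). No irreducibility is
assumed, and sinks and sources are allowed. Thus all the explosions can be
done first, and eight triangular transfers then suffice. In particular, the
two $4\times4$ matrices of \cite{ds} do have primitively equivalent
explosions.

In Section~\ref{sec-infinite} we show that two countable row-finite graphs
with no sinks have isomorphic groupoids if and only if they are connected
by at most 89 triangular transfers, iterated explosions, and inverses of
these (Theorem~\ref{thm-infinite}). We also explain what happens when there
are sinks. Section~\ref{sec-counter} shows that for infinite graphs the
question of \cite{ds}, taken literally, has a negative answer, and that the
explosions cannot all be done first.

Several ideas are borrowed. The markers are Krieger's \cite{krieger}. The
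use of periodic points in Lemma~\ref{lem-start} follows \cite{mm}.
Lemma~\ref{lem-refine} adapts the state splitting of Williams
\cite{williams}, Lemma~\ref{lem-same} uses the graph monoid of \cite{amp},
and Lemma~\ref{lem-extend} imitates the Nielsen-Schreier argument for free
groups.

%------------------------------------------------------------------------
\section{Preliminaries}
%------------------------------------------------------------------------

Graphs are directed, countable, and row-finite. They may have multiple
edges, sinks, and sources, and need not be connected. We identify
isomorphic graphs.

Given a graph $E$, let $X$ consist of the infinite paths and the finite
paths which end at sinks. The cylinders $Z(\mu)=\{\mu z\in X\}$ are compact
open sets which generate its topology. The groupoid $\G=\G_E$ consists of
the triples $\gamma=(\beta z,|\beta|-|\alpha|,\alpha z)$, where $\alpha$
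and $\beta$ are finite paths ending at the source of $z\in X$. We regard
$\gamma$ as an arrow from $s(\gamma)=\alpha z$ to $r(\gamma)=\beta z$, and
identify $X$ with the unit space. The arrows with given $\alpha$ and
$\beta$ form a \emph{prefix replacement}, and these sets generate the
topology of $\G$. When $E$ has sinks, $\G_E$ is the groupoid of the pointed
graph used in \cite{ds}.

Put $c(\gamma)=|\alpha|-|\beta|$. Then $c:\G\to\mathbf Z$ is a continuous
homomorphism, and it is nonzero on every nontrivial arrow from a point to
itself. Let the distance between distinct points of $X$ be $2^{-n}$ if
their longest common initial path has length $n$, and $2$ if their sources
differ. This is an ultrametric, and a prefix replacement multiplies
distances by $2^c$. Let $D\subseteq X$ be the set of paths of positive
length. A \emph{partition} always has nonempty compact open members, which
we call its \emph{pieces}.

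\begin{defn}
A \emph{section} is a continuous map $\sigma$ from a clopen subset of $X$
to $\G$ such that $s(\sigma x)=x$. We write $\bar\sigma$ for the local
homeomorphism $r\circ\sigma$. An element $\gamma$ \emph{lies over}
$r(\gamma)$. If this point is in the domain of $\sigma$, put
$\sigma\gamma=\sigma(r(\gamma))\gamma$, and call $(\gamma,\sigma\gamma)$ a
\emph{$\sigma$-step} over $r(\gamma)$. The steps make $\G_x=s^{-1}(x)$ into
a directed graph, whose vertices we call \emph{nodes}. A \emph{basis} is a
section with domain $D$ for which every $\G_x$ is a tree.
\end{defn}

Right multiplication carries steps to steps. A \emph{$\sigma$-path} is a
sequence $\gamma,\sigma\gamma,\sigma^2\gamma,\dots$, and it is over $U$ if
all its steps are. For clopen $U\subseteq D$, write
$\gamma\sim_{\sigma,U}\gamma'$ if the two nodes are joined by
$\sigma$-steps over $U$, regardless of direction. If $\sigma$ is a basis,
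each class is a subtree with at most one node which is not over $U$. This
node is its \emph{root}, and every maximal path in the class ends there. If
there is no root, the maximal paths are infinite and any two have a common
tail.

Since $\G$ is Hausdorff and $s$ is a local homeomorphism, a finite
configuration of nodes and steps in $\G_x$ persists in $\G_y$ for $y$ near
$x$, over the same clopen sets. So if every $x$ in a clopen set admits a
node with a property witnessed by such a configuration, the node can be
chosen continuously. We use this without further comment.

\begin{defn}
A \emph{model} consists of a basis $\sigma$, a partition of $X$ into
\emph{vertices}, and a partition of $D$ into \emph{edges}, such that:
\begin{enumerate}
\item[(i)] each point of $X\setminus D$ is a vertex;
\item[(ii)] each edge lies in a vertex, its source, and is mapped by
$\bar\sigma$ bijectively onto a vertex, its range;
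\item[(iii)] a point is determined by the sequence of vertices and edges
which its $\bar\sigma$-orbit visits.
\end{enumerate}
\end{defn}

Let $F$ be the graph of a model. By compactness and (iii), itineraries
identify $X$ with the path space of $F$. Since $\sigma$ is a basis,
$(y,l-k,x)\mapsto(\sigma^ly)^{-1}(\sigma^kx)$ is then an isomorphism
$\G_F\to\G$, and it matches the finite paths. The number of edges from $v$
to $w$ is the number of $\bar\sigma$-preimages in $v$ of a point of $w$, so
$F$ depends only on the basis and the vertices. The graph $E$ has its
\emph{standard model}, in which $\sigma$ deletes the first edge and
$c(\sigma x)=1$.

%------------------------------------------------------------------------
\section{Triangular Transfers and Iterated Explosions}
\label{sec-moves}
%------------------------------------------------------------------------

Write $B_m$ for row $m$ of a vertex matrix $B$, and $\e_m$ for the unit
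row. Suppose $B$ is a 0-1 matrix with a nonzero row
$B_p=\sum_{k\in K}\e_k+\sum_{m\in M}B_m$, where $K\cap M=\emptyset$,
$p\notin M$, and the $B_m$ are nonzero. A \emph{primitive transfer}
replaces this row by $\sum_{j\in K\cup M}\e_j$. \emph{Primitive
equivalence} is the equivalence relation on 0-1 matrices generated by
primitive transfers and relabelling. An \emph{explosion} divides the edges
leaving a vertex $v$ into two nonempty sets, replaces $v$ by two vertices
which emit these sets, and replaces each edge into $v$ by one edge into
each new vertex.

\begin{defn}
Let $E$ and $F$ have the same vertices and the same sinks, with vertex
matrices $B$ and $C$. A \emph{substitution using $m$} changes a row
$u+\e_m$ into $u+B_m$, or back, where $u\ge0$. We call $F$ a
\emph{triangular transfer} of $E$ if the vertices which are not sinks can
be listed as $v_1,v_2,\dots$ so that each $C_{v_n}$ is obtained from
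$B_{v_n}$ by finitely many substitutions using $v_1,\dots,v_{n-1}$.

An \emph{iterated explosion} of $E$ is the result of a finite or infinite
sequence of explosions in which each vertex of $E$ has finitely many
descendants. A \emph{move} is a triangular transfer, an iterated explosion,
or the inverse of an iterated explosion.
\end{defn}

By induction on $n$, the relations $\e_m=B_m$ and the relations $\e_m=C_m$,
for $m\in\{v_1,\dots,v_n\}$, generate the same congruence on rows. So
triangular transfer is a symmetric relation, and we can pass from $B$ to
$C$ by changing the rows in order, using only rows already finished. Every
primitive transfer is a triangular transfer. The next definition is the
corresponding notion for sections.

\begin{defn}
A \emph{height} is a locally constant function $h:D\to\{0,1,\dots\}$. It is
\emph{proper} if its level sets are compact. For sections $\sigma,\tau$ on
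$D$, write $\sigma\approx_h\tau$, and call $\tau$ a \emph{slide} of
$\sigma$, if
$$\sigma x\sim_{\sigma,\{h<h(x)\}}\tau x\qquad\text{for all }x\in D.$$
The slide is \emph{within} a clopen set $U\subseteq D$ if $\sigma=\tau$ off
$U$ and the connecting steps can be taken over $U$.
\end{defn}

\begin{lem}\label{lem-slide}
Suppose $\sigma\approx_h\tau$.
\begin{enumerate}
\item[(a)] The relations $\sim_{\sigma,U}$ and $\sim_{\tau,U}$ coincide if
$U=\{h<n\}$, and also if the slide is within $U$. Hence $\approx_h$ is an
equivalence relation.
\item[(b)] If $\sigma$ is a basis, so is $\tau$.
\item[(c)] There are a section $\rho$ and locally constant $i,j\ge0$ with
$\rho x=\rho^{i(x)}\sigma x=\rho^{j(x)}\tau x$, where the $\rho$-steps
taken from $\sigma x$ and $\tau x$ lie over $\{h<h(x)\}$. In particular
$\rho x=\sigma^{k(x)}x=\tau^{l(x)}x$ with $k,l\ge1$ locally constant.
\end{enumerate}
\end{lem}

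\begin{proof}
Suppose the relations agree over $\{h<n\}$. If $\gamma$ has height $n$,
then $\sigma\gamma$ and $\tau\gamma$ are joined by lower steps of either
kind, so the relations agree over $\{h\le n\}$. The same induction works
within $U$. This proves (a), and shows that the $\tau$-steps connect
$\G_x$ if the $\sigma$-steps do.

Since at most one $\tau$-step leaves each node, any cycle of $\tau$-steps
is directed. Let $n$ be the greatest height on such a cycle, and contract
the classes over $\{h<n\}$. The $\sigma$-tree remains a tree, and the
$\tau$-steps of height $n$ become $\sigma$-steps. We get a nontrivial
closed directed walk in a tree. This contradiction proves (b).

Finally, suppose $\rho$ is defined on $\{h<n\}$. By the induction in (a) it
has the same classes over this set as $\sigma$. So if $h(x)=n$, the
$\rho$-paths over $\{h<n\}$ from $\sigma x$ and $\tau x$ meet. Choose the
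meeting node $\rho x$ continuously.
\end{proof}

A partition $\R$ which refines the vertices of a model is a \emph{Markov
refinement} if $\bar\sigma(Z\cap e)$ is a union of pieces of $\R$ for each
$Z\in\R$ and each edge $e$. It is then the vertex set of a model whose
edges are the nonempty sets $e\cap\bar\sigma^{-1}(Z)$.

\begin{lem}\label{lem-refine}
The graphs of the Markov refinements of a model are exactly the iterated
explosions of its graph.
\end{lem}

\begin{proof}
An explosion divides one vertex into two unions of edges. This is a Markov
refinement, and so is the limit of a sequence of them which divides each
vertex finitely often.

Conversely, let $\R$ be a nontrivial Markov refinement. Consider the
nonempty proper subsets of vertices which are unions of pieces of $\R$.
Choose one, $U$, which is a union of cylinders of the model of length at
most $k$, with $k$ as small as possible. By minimality each
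$\bar\sigma(U\cap e)$ is empty or a whole vertex, so $U$ is a union of
edges. We can therefore make an explosion of which $\R$ is still a Markov
refinement. If $\R$ divides only finitely many vertices, repeating this
reaches $\R$.

In general, a piece $Z$ of $\R$ is a finite union of cylinders. So all but
finitely many of its images along paths of the model are empty or whole
vertices. These images generate a Markov refinement which divides finitely
many vertices, is coarser than $\R$, and has $Z$ as a piece. Now treat the
pieces of $\R$ in turn.
\end{proof}

\begin{prop}\label{prop-direct}
If $E$ and $F$ differ by a move, there is an isomorphism $\G_E\cong\G_F$
which matches the finite paths. For a triangular transfer it also preserves
each set $Z(v)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-refine} we need only consider a triangular transfer. A
substitution in row $p$ using $m\ne p$ can be carried out on a model. To
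replace $\e_m$ by $B_m$, replace $\sigma$ by $\sigma^2$ on an edge $e$ from
$p$ to $m$, and divide $e$ into the sets $e\cap\bar\sigma^{-1}(f)$, where
$f$ leaves $m$. For the reverse substitution we are given distinct edges
$e_f$ leaving $p$, with the same ranges as the edges $f$. Merge them, and
send $x\in e_f$ to the predecessor of $\sigma x$ over $f$.

Doing this at $v_1,v_2,\dots$ gives new edges and a section
$\tau\approx_h\sigma$, where $h=n$ on $v_n$. By Lemma~\ref{lem-slide},
$\tau$ is a basis. By induction on $n$, if $e$ is an old edge leaving
$v_n$, then $\sigma(e)\subseteq\G$ is a finite union of products of sets
$\tau(f)^{\pm1}$, where the $f$ are new edges. So each old cylinder is a
finite union of new cylinders, and condition (iii) holds. We have obtained
a model of $F$ with the same vertices.
\end{proof}

\begin{lem}\label{lem-same}
Suppose two models have the same vertices and bases $\sigma\approx_h\tau$,
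where $h$ is proper and constant on each vertex in $D$. Then their graphs
differ by a triangular transfer.
\end{lem}

\begin{proof}
Let $B$ and $C$ be the vertex matrices, and list the vertices by
nondecreasing height. Fix a vertex $p\subseteq D$ and put $V=\{h<h(p)\}$.
We must show that $B_p=C_p$ in the commutative monoid with generators
$\e_w$ and relations $\e_m=B_m$ for $m\subseteq V$.

Choose a point in each vertex outside $V$. Let $X'$ be the closed set of
points whose $\bar\sigma$-orbit either stays in $V$ or has a chosen point
as its first point outside $V$. This is the path space of the graph
obtained by deleting the edges with source outside $V$. For a compact open
set $U$, write $U\cap X'$ as a disjoint union of cylinders $Z(\mu)$ of that
graph, and put $[U]=\sum\e_{r(\mu)}$. Two such decompositions have a common
refinement, so $[U]$ is well defined in the monoid. It is additive, it is
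preserved by the prefix replacements of that graph, and $[w]=\e_w$.

Divide $p$ into the intersections $U_i$ of an edge of one model with an
edge of the other. The arrows $(\tau x)(\sigma x)^{-1}$, $x\in U_i$, map
$\bar\sigma(U_i)$ bijectively onto $\bar\tau(U_i)$. They are made of
$\sigma$-steps over $V$, so on $X'$ they form a finite union of such prefix
replacements. Hence $B_p=\sum[\bar\sigma(U_i)]=\sum[\bar\tau(U_i)]=C_p$.
\end{proof}

%------------------------------------------------------------------------
\section{Markers}
\label{sec-markers}
%------------------------------------------------------------------------

\begin{defn}
A section $\sigma$ is \emph{expanding over} a compact open set $W$ if
$c(\sigma^nx)\to\infty$ as $n\to\infty$, uniformly for paths
$x,\dots,\sigma^nx$ over $W$. A basis is \emph{expanding} if it is
expanding over every compact open $W\subseteq D$.
\end{defn}

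In this case the increments of $c$ along all paths over $W$ are bounded
below. The standard basis is expanding.

\begin{lem}\label{lem-expand}
A slide of an expanding basis is expanding.
\end{lem}

\begin{proof}
In Lemma~\ref{lem-slide}(c), $k$ and $l$ are bounded on $W$, and the
$\sigma$-steps involved lie over a compact open set $W'$. Apart from a
final segment of bounded length, a long $\tau$-path over $W$ consists of
many $\rho$-steps. So it joins the same nodes as a long $\sigma$-path over
$W'$.
\end{proof}

\begin{lem}\label{lem-start}
If some isomorphism $\G_F\to\G$ matches the finite paths, then $F$ is the
graph of a model with an expanding basis.
\end{lem}

\begin{proof}
Each orbit of finite paths contains one sink of $E$ and the image of one
sink of $F$. Both sets of sinks are closed and consist of isolated points.
Conjugating by the arrows which exchange the two points in each orbit, we
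may assume that they coincide. The standard model of $F$ now gives a model
on $\G$. Call its basis $\tau$.

Let $x$ have least period $n$ under $\bar\tau$, and put $g=\tau^nx$, so
that $c(g)\neq0$. The local inverse of $\bar\tau^n$ which fixes $x$
attracts nearby points to $x$, and near $x$ it multiplies distances by
$2^{-c(g)}$. So $c(g)>0$ unless $x$ is isolated. If $x$ is isolated, it
comes from a cycle of $F$ with no exit, and $\{x\}$ is a vertex. On each
such cycle with $c(g)<0$, choose one point $x$ and replace $\tau x$ by
$(\tau x)g^{-2}$. The steps not over $x$ divide $\G_x$ into subtrees with
roots $g^j$, and we have only reversed the order in which these are strung
together. So we still have a model of $F$, and $g$ has become $g^{-1}$.

Now let $W$ be a finite union of vertices in $D$. For some $m$, the value
$c(\tau x)$ on $W$ depends only on the first $m$ edges of the itinerary of
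$x$. Thus it is a weight on the finite graph of blocks of $m$ edges in $W$.
Closed walks in that graph come from periodic points, so they have weight
at least $1$. Removing closed walks one at a time shows that a path of
length $n$ has weight at least $\varepsilon n-K$, for constants
$\varepsilon>0$ and $K$.
\end{proof}

For the rest of this section, $\sigma$ and $\tau$ are bases which agree off
a compact open set $W\subseteq D$, and $\sim_{\sigma,W}$ coincides with
$\sim_{\tau,W}$. Let $M=\{x:\sigma x\ne\tau x\}$, a clopen subset of $W$.
We use only steps over $W$, and a \emph{ray} is a maximal path over $W$.
For a node $a$, let $S(a)$ be the set of nodes whose $\sigma$-ray contains
$a$, and let $T(a)$ be the set of nodes whose $\tau$-ray contains $a$.

\begin{lem}\label{lem-four}
Suppose that disjoint clopen sets $A,B\subseteq W$ have the following
properties.
\begin{enumerate}
\item[(N)] If $a$ lies over $A$, $b$ lies over $B$, and
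$S(a)\cap T(b)\neq\emptyset$, then either $S(a)\subseteq T(b)$ and
$b\notin S(a)$, or $T(b)\subseteq S(a)$ and $a\notin T(b)$.
\item[(F)] Only finitely many $x\in W$ have an infinite $\sigma$-ray which
misses $A$ or an infinite $\tau$-ray which misses $B$. For each such $x$
the two rays have a common tail, which lies over a cycle disjoint from $M$.
\end{enumerate}
Then $\sigma$ and $\tau$ are connected by four slides within $W$. The
intermediate bases agree with $\sigma$ off $M$, and they send each $x\in M$
to a later node of its $\sigma$-ray or its $\tau$-ray.
\end{lem}

\begin{proof}
We construct a section $\rho$ whose rays visit both the nodes over $A$ on
the $\sigma$-rays and the nodes over $B$ on the $\tau$-rays. Call $y$ a
\emph{successor} of $x\in W$ if
\begin{enumerate}
\item[(1)] $y\sim_{\sigma,W\setminus A}\sigma x$, and $y$ is on the
$\sigma$-ray from $\sigma x$ unless it lies over $B$;
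\item[(2)] $y\sim_{\tau,W\setminus B}\tau x$, and $y$ is on the $\tau$-ray
from $\tau x$ unless it lies over $A$.
\end{enumerate}

To find one, let $a$ be the first node over $A$ on the $\sigma$-ray from
$\sigma x$, and $b$ the first node over $B$ on the $\tau$-ray from
$\tau x$. If neither exists, the two rays meet, at the root or by (F), and
a common node is a successor. Otherwise, by (N) and symmetry, we may assume
that $a$ exists, and that $a\in T(b)$ if $b$ exists. Then every node over
$B$ on the $\tau$-ray from $\tau x$ is on the $\tau$-ray from $a$.
Conversely, if $b'$ over $B$ is on the $\tau$-ray from $a$, then (N) gives
$x\in S(a)\subseteq T(b')$ and $b'\ne x$, so $b'$ is on the $\tau$-ray from
$\tau x$. Hence $a\sim_{\tau,W\setminus B}\tau x$, and $a$ is a successor.

Choose a successor $\rho x$ continuously on $M$, and put $\rho=\sigma$ off
$M$. Then $\rho x$ is a successor for every $x\in W$. We claim:
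\begin{enumerate}
\item[$(*)$] If a $\rho$-ray $y_0,y_1,\dots$ is infinite and misses $A$,
then it is a subsequence of the $\tau$-ray from $y_0$, and the
$\sigma$-ray from $y_0$ is infinite and misses $A$.
\end{enumerate}
Indeed, by (2) it is a subsequence which omits no node over $B$. So the
rays from $y_0$ are infinite. If the $\sigma$-ray contained a node $a$ over
$A$, then all $y_i$ would be in $S(a)$, by (1). By (N), the $\tau$-ray from
$y_0$ would then miss $B$ after merging with the $\tau$-ray from $a$. By
(F), one of its tails would be a $\sigma$-ray. This is impossible, since a
$\sigma$-ray has only finitely many nodes in $S(a)$.

Next, for $x\in M$ there is a node $\sigma'x$ which is reached from
$\sigma x$ by a $\sigma$-path over $W\setminus A$, and from $\rho x$ by a
$\rho$-path over $W\setminus A$. If the $\rho$-ray from $\rho x$ has a node
not over $W\setminus A$, take the first one. By (1), it is the root of the
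$\sim_{\sigma,W\setminus A}$ class of $\sigma x$. Otherwise $(*)$ shows
that this class has no root. Then by (F) the $\sigma$-ray from $\sigma x$
contains all but finitely many nodes of the $\rho$-ray, and we take one of
those. Choose $\sigma'$ continuously, and let it equal $\sigma$ off $M$.

Let $\theta$ be $\sigma$ or $\rho$. We show that $\sigma'$ is a slide of
$\theta$. By $(*)$, a two-sided $\bar\theta$-orbit in $W\setminus A$ lies
in the finite set of (F), so it is periodic. Its points are then periodic
for $\bar\sigma$ or $\bar\tau$, and by (F) they are not in $M$. By
compactness there is an $N$ such that no point of $M$ is the midpoint of a
$\bar\theta$-orbit segment of $2N$ steps in $W\setminus A$. For
$x\in W\setminus A$, let $f(x)$, respectively $p(x)$, be the greatest
$n\le N$ such that $x$ begins, respectively ends, such a segment of $n$
steps. These functions are locally constant. Along a segment $f$ does not
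increase and $p$ does not decrease, and one of them changes on leaving a
point of $M$. Put $h=0$ off $M$, $h=N+1+f-p$ on $M\setminus A$, and
$h=2N+2$ on $M\cap A$. Then $\theta\approx_h\sigma'$.

Thus two slides lead from $\sigma$ to $\rho$. By symmetry, two more lead to
$\tau$.
\end{proof}

For a locally constant $\ell:X\to\mathbf Z$, put
$c_\ell(\gamma)=c(\gamma)+\ell(r(\gamma))-\ell(s(\gamma))$.

\begin{prop}\label{prop-eight}
If $\sigma$ and $\tau$ are expanding over $W$, they are connected by eight
slides within $W$, through bases which agree with $\sigma$ off $M$. If some
$c_\ell$ is nonnegative on the values of $\sigma$ and $\tau$, these bases
can be chosen so that $c_\ell$ is nonnegative on their values too.
\end{prop}

\begin{proof}
We use four slides to make $\tau$ agree with $\sigma$ near the short
cycles. Away from those cycles, the marker lemma supplies the sets needed
in Lemma~\ref{lem-four}. If no $\ell$ is given, take $\ell=0$.

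\emph{Step 1: distant nodes.} Let $d$ denote distance in the
$\sigma$-trees. By compactness there is an integer $\kappa\ge1$ such that
the ends of a step of either kind are joined by at most $\kappa$ steps of
the other kind. If $a\in T(b)$ and $b\in S(a)$, the increments of $c$ along
the two paths between $a$ and $b$ add up to zero. By expansion there is an
integer $R\ge\kappa^3$ such that this forces $d(a,b)\le R$.

Suppose $d(a,b)>R$ and $b\notin S(a)$. If a $\sigma$-step in $S(a)$ had
just one end in $T(b)$, the $\tau$-geodesic between its ends would contain
$b$. Then $b$ would be within $d$-distance $\kappa^2$ of $S(a)$, and hence
of $a$, which is false. So $S(a)$ is contained in $T(b)$ or disjoint from
it. The same argument applies with the bases exchanged, giving the bound
$\kappa^3$. Therefore the alternative in (N) holds for all nodes $a,b$ over
$W$ with $d(a,b)>R$ and $S(a)\cap T(b)\ne\emptyset$.

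\emph{Step 2: short cycles.} Put $L=2R+\kappa+1$. Choose a partition
$\mathcal A$ of $W$ such that $\sigma$ is given by one prefix replacement
on each piece. By expansion, two points with the same infinite
$\mathcal A$-itinerary are equal. So $\bar\sigma$ has only finitely many
cycles in $W$ of length less than $L$. Call them \emph{short}. They lie
under different classes of $\sim_{\sigma,W}$.

Consider a short cycle whose intersection $Z$ with $M$ is nonempty, and a
class lying over it. After a right translation, going once round the cycle
is right multiplication by an arrow $g$ with $c(g)>0$. Since rays merge,
two nodes of the class over the same point differ by a power of $g$. The
$\tau$-rays also merge, so $\bar\tau$ has exactly one cycle under this
class, and going round it is right multiplication by $g^{\pm1}$. By
expansion the exponent is $1$. The nodes of the class over this cycle form
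one two-sided $\tau$-path.

If the two cycles share a point of $M$, let $p=q$ be such a point.
Otherwise choose $q\in Z$, and choose $p\in M$ on the $\bar\tau$-cycle. The
latter exists because a $\bar\tau$-cycle disjoint from $M$ is a
$\bar\sigma$-cycle. Ignoring continuity for the moment, change $\tau$ at
finitely many points in four stages. Points not mentioned have height $0$.
\begin{enumerate}
\item[(i)] If $p\ne q$, send $q$ to the node $\gamma$ over $p$ in its class
with $0\le c_\ell(\gamma)<c(g)$. Give $q$ height $1$. The connecting steps
avoid $q$, since $q$ is not on the $\bar\tau$-cycle.
\item[(ii)] Send each $z\in Z\cup\{p\}$ to the next node over $p$ on its
current ray, except that if $p\ne q$ we send $p$ to the predecessor over
$q$ of that node. The height of $z\ne p$ is the number of steps to that
node, and $p$ is higher than all these points. The cycle is now $\{p,q\}$.
\item[(iii)] Send each $z\in Z$ to the next node over $q$ on its
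$\sigma$-ray. Give $q$ height $1$ and the rest of $Z$ height $2$. The
connecting steps lie over $\{p,q\}$, and for $z=q$ they avoid $q$.
\item[(iv)] Send each $z\in Z$ to $\sigma z$. The height of $z$ is the
number of $\sigma$-steps to the next node over $q$.
\end{enumerate}
At each stage the old and new values are joined by steps of lower height,
and nonnegativity of $c_\ell$ is preserved. Do this for all short cycles at
once. Let $\Phi$ be the finite set of points over which a changed step or a
connecting step lies. Choose $k$ so that $\bar\sigma^k$ maps $\Phi$ into
the short cycles.

\emph{Step 3: the markers.} Krieger's marker lemma
\cite[Lemma~10.1.8]{lm} gives a clopen set
$\Omega\subseteq\mathcal A^{\mathbf Z}$ with two properties. First, $L$
consecutive shifts of $\Omega$ are pairwise disjoint. Second, if no shift
of $z$ by less than $L$ places in either direction is in $\Omega$, then the
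word $z_{[-L,L]}$ has a period less than $L$. Suppose that $\Omega$ is
determined by the coordinates in $[-m,m]$.

Let $A$ consist of the $x$ whose $\mathcal A$-itinerary is defined through
position $k+2m$ and shows a word of $\Omega$ in positions $k,\dots,k+2m$.
Let $B$ consist of the $x$ whose $\sigma$-ray has a node $\sigma^jx$ over
$A$ with $R<j\le R+\kappa$. Two nodes over $A$ on one $\sigma$-ray are at
least $L$ steps apart. In particular, the $\sigma$-rays from $\Phi$ miss
$A$, so $\Phi\cap B=\emptyset$.

Let $a$ and $b$ be nodes of one class, over $A$ and $B$. If $d(a,b)\le R$,
then $\sigma^ia=\sigma^{i'}b$ with $i+i'\le R$. For some $j$ as above,
$\sigma^{j-i'+i}a$ lies over $A$, although $0<j-i'+i<L$. So $d(a,b)>R$.
Hence $A$ and $B$ are disjoint, and (N) holds by Step~1.

Suppose the $\sigma$-ray from $x$ is infinite and misses $A$. From position
$k+m$ on, every word of length $2L+1$ in its itinerary has a period less
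than $L$. A word of length $2L$ with two periods less than $L$ has their
greatest common divisor as a period, so consecutive words have the same
least period. Thus $\bar\sigma^{k+m}x$ is on a short cycle, and there are
only finitely many such $x$.

Suppose the $\tau$-ray from $x$ is infinite, and $a=\sigma^nx$ lies over
$A$ with $n>R$. Since $c$ is bounded above on $S(a)$, the $\tau$-ray leaves
$S(a)$. When it first does so, it is within distance $\kappa\le R$ of $a$.
Its distance from $a$ starts at $n$ and changes by at most $\kappa$ at each
step. So it passes a node of $S(a)$ at a distance in $(R,R+\kappa]$, and
this node lies over $B$. Consequently, if the $\tau$-ray is infinite and
misses $B$, then the preceding paragraph applies to $\bar\sigma^{R+1}x$.

\emph{Step 4: the slides.} Extend the heights of Step~2 from $\Phi$ to
locally constant functions. Then extend the changes continuously to compact
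open neighborhoods in $M\setminus B$ of the changed points, one stage after
another. Take these neighborhoods so small that they contain no other point
of $\Phi$ and the connecting steps persist. We obtain four slides within
$W\setminus B$, which preserve nonnegativity of $c_\ell$.

By Lemma~\ref{lem-slide}(a), these slides preserve
$\sim_{\tau,W\setminus B}$, and they do not alter the steps over $B$. So
they preserve the sets $T(b)$ for $b$ over $B$, and also the set of points
whose ray is infinite and misses $B$. The last basis agrees with $\sigma$
on all short cycles. Thus it satisfies (N) and (F) together with $\sigma$,
and Lemma~\ref{lem-four} provides the remaining four slides.
\end{proof}

%------------------------------------------------------------------------
\section{Finite Graphs}
\label{sec-finite}
%------------------------------------------------------------------------

To turn slides into primitive transfers, we need one partition which serves
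for all the bases involved. The following lemma makes this possible.

\begin{lem}\label{lem-position}
Let $E$ be finite, let $\sigma$ be its standard basis, and let $\tau$ be an
expanding basis. There are an automorphism of $\G$ which fixes the sinks,
and a locally constant $\ell\ge0$, such that $c_\ell$ is nonnegative on the
values of $\sigma$ and of the image of $\tau$.
\end{lem}

\begin{proof}
As in \cite{ds}, attach an infinite tail to each sink, so that the points
of $X$ become infinite paths starting in $E^0$. Put
$$\lambda(y)=N+\max\{-c(\tau^nx): n\ge0,\ \bar\tau^nx=y\}.$$
By expansion only boundedly many $n$ matter, so $\lambda$ is locally
constant. By construction $c_\lambda(\tau y)\ge0$. For large $N$, the paths
$y_1\cdots y_{\lambda(y)}$ form a finite set $Q$ whose cylinders partition
$X$. Such a set is obtained from $E^0$ by repeatedly \emph{dividing} a
member $\nu$, that is, replacing it by all the paths $\nu e$.

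Imitate this sequence of divisions, but each time divide a shortest member
with the required range. We obtain a set $P$ which has as many members with
each range as $Q$ has.

We claim that if $e\mu$ is divided, with $e\in E^1$, then $\mu$ was divided
earlier. By induction, $\mu$ has already appeared as a member. It is
shorter than $e\mu$ and has the same range, so it is no longer a member.
This proves the claim. Let $\ell(x)$ be the length of the member of $P$
with which $x$ begins. The claim gives $\ell(\bar\sigma x)\ge\ell(x)-1$,
that is, $c_\ell(\sigma x)\ge0$.

If $x$ is a finite path of $E$ ending at a sink $v$, then both its rays end
over $v$. The two inequalities therefore give $\ell(x)-|x|\le\ell(v)$ and
$\lambda(x)-|x|\le\lambda(v)$. So in both $P$ and $Q$, the member which
starts at $v$ reaches furthest along the tail of $v$, and these two members
have the same range.

Pair the members $\nu$ of $Q$ with members $\mu$ of $P$ having the same
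range, matching those which start at the same sink. Let $u(x)$ be the arrow
of the prefix replacement from $x=\nu z$ to $\mu z$. Then
$c(u(x))=\lambda(x)-\ell(\mu z)$. So the automorphism
$\gamma\mapsto u(r(\gamma))\,\gamma\,u(s(\gamma))^{-1}$ carries $c_\lambda$
to $c_\ell$, and it fixes the sinks.
\end{proof}

\begin{thm}\label{thm-finite}
Finite graphs $E$ and $F$ have isomorphic groupoids if and only if they
have iterated explosions, with no multiple edges, which are primitively
equivalent. These explosions can be chosen so that they are connected by
eight triangular transfers.
\end{thm}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop-direct}. Suppose
$\G_E\cong\G_F$. For a finite graph, the finite paths in $X$ are the
isolated points with trivial isotropy, so the isomorphism matches them. By
Lemmas~\ref{lem-start} and~\ref{lem-position}, $E$ and $F$ have models with
bases $\sigma$ and $\tau$ on which some $c_\ell$ is nonnegative. Both are
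expanding, because the automorphism changes $c$ by a bounded amount.
Proposition~\ref{prop-eight}, with $W=D$, connects them by eight slides
through bases on which $c_\ell$ is nonnegative.

With tails attached as before, let $\R$ be the partition into the cylinders
$Z(x_1\cdots x_{\ell(x)+N})$. Let $\theta$ be a section on which $c_\ell$
is nonnegative. For large $N$, $\bar\theta$ maps the piece containing $x$
bijectively onto a cylinder of length
$$\ell(x)+N-c(\theta x)\le\ell(\bar\theta x)+N.$$
This holds for every $x$ in the piece, so the image is a union of pieces.
Thus $\theta$ has a 0-1 matrix indexed by $\R$, whose row $Z$ lists the
pieces in $\bar\theta(Z)$.

For each slide $\theta\approx_h\theta'$, take $\rho,i,j$ from
Lemma~\ref{lem-slide}(c). Choose $N$ so large that $\R$ refines the
vertices and edges of both models, that all the functions $h,i,j$ are
constant on pieces, and that the preceding paragraph applies to the
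sections $\rho^n\theta$ on $\{i\ge n\}$ and $\rho^n\theta'$ on
$\{j\ge n\}$. There are finitely many of these, and $c_\ell$ is nonnegative
on them. By Lemma~\ref{lem-refine}, the matrices of $\sigma$ and $\tau$
belong to iterated explosions of $E$ and $F$.

To pass from $\theta$ to $\rho$, treat the pieces $Z$ in order of
nondecreasing height. On $Z$, replace $\rho^n\theta$ by $\rho^{n+1}\theta$
for $n=0,\dots,i(Z)-1$. Each replacement changes row $Z$ from a sum of unit
rows $\e_m$ to the sum of the corresponding rows $m$. These $m$ are pieces
in $D$ of lower height, and the result is again a 0-1 matrix. So the
replacement is the inverse of a primitive transfer. The same procedure
leads from $\theta'$ to $\rho$. Hence the matrices of $\theta$ and
$\theta'$ are primitively equivalent. Both procedures use only lower rows
of $\rho$, so these matrices also differ by one triangular transfer.
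\end{proof}

Let $A$ and $B$ be finite irreducible 0-1 matrices which are not
permutation matrices. By \cite[Theorem~3.6]{mm}, their groupoids are
isomorphic if and only if $\mathcal O_A\cong\mathcal O_B$ and $\det(I-A)$
and $\det(I-B)$ have the same sign. Their absolute values are determined by
$K_0$. This gives a substitute, in every size, for the $3\times3$
classification of \cite{efw}.

\begin{cor}
Such matrices have primitively equivalent iterated explosions if and only
if $\mathcal O_A\cong\mathcal O_B$ and $\det(I-A)=\det(I-B)$.
\end{cor}

\begin{ex}
It is shown in \cite[Section~4]{ds} that
$$
A=\begin{pmatrix}1&1&1&1\\1&0&1&1\\1&1&0&1\\1&1&1&0\end{pmatrix}
\quad\text{and}\quad
B=\begin{pmatrix}0&1&1&1\\1&0&1&1\\1&1&0&1\\1&1&0&0\end{pmatrix}
$$
have isomorphic algebras and are not primitively equivalent. Since
$\det(I-A)=\det(I-B)=-12$, they have primitively equivalent iterated
explosions.
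\end{ex}

%------------------------------------------------------------------------
\section{Infinite Graphs}
\label{sec-infinite}
%------------------------------------------------------------------------

Two bases may now differ on a set which is not compact. We first show that
one of them can be made to agree with the other on any given compact set.

\begin{lem}\label{lem-extend}
Let $\sigma$ and $\tau$ be expanding bases, and let
$Y\subseteq W\subseteq D$ be compact open sets with
$x\sim_{\tau,W}\sigma x$ for all $x\in Y$. There is a basis $\rho$,
expanding over $W$, such that $\rho=\sigma$ on $Y$, $\rho=\tau$ off $W$,
and $\sim_{\rho,W}$ coincides with $\sim_{\tau,W}$.
\end{lem}

\begin{proof}
Let $H=\{\gamma:\gamma\sim_{\tau,W}s(\gamma)\}$ and $H_x=H\cap\G_x$.
Geodesics persist in nearby fibers, so $H$ is a clopen subgroupoid. For the
same reason, the nodes on the $\sigma$-geodesics from $x$ to $\tau x$, for
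$x\in W$, form a compact open set $Q$. Hence $C=QH$ is clopen. It lies over
a compact set, and it is within bounded $\sigma$-distance of $H$. For
$x\in W\cup\bar\tau(W)$, the set $C\cap\G_x$ is a $\sigma$-subtree
containing $H_x$.

Fix an ordered finite partition of $r(C)\cap D$ into sets on which
$\bar\sigma$ is injective. This orders the neighbors in $C$ of a node
$\gamma$: first comes $\sigma\gamma$, and then the predecessors, according
to the pieces they lie over. Move each node of $C\setminus H$ to its first
neighbor which is closer to $H$, and repeat. This gives a continuous
retraction of $C$ onto $C\cap H$ which commutes with right multiplication
by $H$. Its fibers are finite subtrees of bounded diameter.

Contract these fibers. At most one step of $C$ leaves each of them. So we
obtain a tree on $H_x$ whose edges are the steps of a section $\rho_0$,
defined on a clopen subset of $W\cup\bar\tau(W)$. If $x\in Y$, then
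$\sigma x\in H$, so $\rho_0x=\sigma x$. A $\rho_0$-path of length $n$ comes
from a $\sigma$-path in $C$ of length at least $n$, with the same start and
with its end in the same fiber. Hence $\rho_0$ is expanding over its
domain.

A tree spanned by a section which is expanding over its compact domain has
a root if and only if $c$ is bounded above on it. So $H_x$ has a
$\rho_0$-root if and only if it has a root for the $\tau$-steps over $W$.
For $x\in W$, put $\rho x=\rho_0x$ if this is defined, and otherwise let
$\rho x$ be the $\tau$-root of $H_x$. Put $\rho=\tau$ off $W$. This section
is continuous.

If $H_x$ has no roots, then $\rho$ and $\rho_0$ agree on it. If it has
roots, then every maximal $\rho$-path over $W$ in it ends at the
$\tau$-root. So each class of $\sim_{\tau,W}$ has been given a new tree
structure, and $\rho$ is a basis. A $\rho$-path over $W$ is a $\rho_0$-path
followed by at most one more step, so $\rho$ is expanding over $W$.
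\end{proof}

Say that a height $h$ \emph{refines} $g$ if $g(x)<g(y)$ implies
$h(x)<h(y)$. Then $\sigma\approx_g\tau$ implies $\sigma\approx_h\tau$.

\begin{prop}\label{prop-sixteen}
Let $\sigma$ and $\tau$ be the expanding bases of two models. There are
proper heights $g$ and $g'$, constant on the vertices of the first and
second model respectively, a proper height $g''$ which refines both, and
expanding bases
$$\sigma=\sigma_0\approx_{h_1}\sigma_1\approx_{h_2}\cdots\approx_{h_8}
\sigma_8=\tau_8\approx_{h'_8}\cdots\approx_{h'_2}\tau_1\approx_{h'_1}
\tau_0=\tau,$$
where each $h_j$ is proper and refines $g$, and each $h'_j$ is proper and
refines $g'$.
\end{prop}

\begin{proof}
Put $\beta_0=\sigma$, $\beta_1=\tau$, and $W_0=W_1=\emptyset$. Suppose that
the expanding bases $\beta_{n-1}$ and $\beta_n$ agree on
$W_{n-1}\subseteq W_n$. For any sufficiently large compact open
$W_{n+1}\subseteq D$, Lemma~\ref{lem-extend} gives a basis $\beta_{n+1}$
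which equals $\beta_n$ on $W_n$ and $\beta_{n-1}$ off $W_{n+1}$. By
Proposition~\ref{prop-eight}, there are slides
$$\beta_{n-1}=\theta_{n,0},\ \theta_{n,1},\ \dots,\
\theta_{n,8}=\beta_{n+1}$$
within $W_{n+1}$ which change nothing on $W_{n-1}$. By
Lemma~\ref{lem-expand}, $\beta_{n+1}$ is expanding.

Choose the sets so that they exhaust $D$, with the even ones unions of
vertices of the first model and the odd ones unions of vertices of the
second. Let $g(x)$, $g'(x)$, and $g''(x)$ be the least even $n$, the least
odd $n$, and the least $n$ with $x\in W_n$. Let $\rho$ equal $\beta_n$ on
$W_n$.

We now perform the $j$-th slides of all odd stages at once. For each odd
$n$, put $\sigma_j=\theta_{n,j}$ on the block $W_{n+1}\setminus W_{n-1}$.
Then $\sigma_0=\sigma$ and $\sigma_8=\rho$. On this block let $h_j$ be the
height of the $j$-th slide of stage $n$, plus a constant which puts it
above all earlier blocks.

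Assume inductively that $\sigma_j$ and $\rho$ have the same classes over
$W_{n-1}$, for every $j$. Since $\theta_{n,j}=\rho$ on $W_{n-1}$, the
sections $\sigma_j$ and $\theta_{n,j}$ have the same classes over any
clopen $U$ with $W_{n-1}\subseteq U\subseteq W_{n+1}$. Applying this to
$\sigma_{j-1}$ and $U=\{h_j<h_j(x)\}$ verifies
$\sigma_{j-1}\approx_{h_j}\sigma_j$ at each $x$ in the block. Applying it
to $U=W_{n+1}$ continues the induction, by Lemma~\ref{lem-slide}(a). The
even stages give the $\tau_j$ in the same way. All these sections are
expanding bases, by Lemmas~\ref{lem-slide} and~\ref{lem-expand}.
\end{proof}

It remains to turn these bases into graphs. Refining a partition far out
can force refinements near the beginning, and this may happen infinitely
often. We prevent it by first pushing each step through the lower levels.

Let $h$ be a proper height, and put $L_n=\{h=n\}$ and $V_n=\{h<n\}$. Given
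a basis $\theta$ and positive integers $k_n$, define the \emph{push}
$\theta'$ level by level. For $x\in L_n$, start at $\theta x$ and take
$\theta'$-steps until $k_n$ have been taken or a node not over $V_n$ is
reached. This node is $\theta'x$. It is the end of a $\theta$-path from $x$
whose steps after the first lie over $V_n$, so $\theta'\approx_h\theta$.
Where this path stops depends only on the heights it visits.

\begin{lem}\label{lem-push}
Let $\sigma\approx_h\tau$ be expanding bases, with $h$ proper, and let $\U$
be a partition of $X$. For suitable $k_n$, some refinement $\R$ of $\U$ is
the vertex set of a model with basis $\sigma'$ and of a model with basis
$\tau'$.
\end{lem}

\begin{proof}
Throughout, $\theta$ stands for $\sigma$ or $\tau$. Choose $r_n\ge0$ so
that the increment of $c$ along every $\theta$-path over $V_n$ is at least
$-r_n$. Refine $\U$ so that each piece either is a sink or lies in some
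$L_n$. In the latter case we require that it have diameter at most
$2^{-n-r_n}$, and that each $\theta$ be given on it by one prefix
replacement.

A \emph{branch} of $\theta'$ is a set of points $x$ for which the
$\theta$-path from $x$ to $\theta'x$ visits a given sequence of pieces of
$\U$. On a branch, $\bar\theta'$ multiplies distances by $2^c$. Call a
partition \emph{good over $V$} if $\bar\theta'(Z\cap e)$ is a union of its
pieces for both choices of $\theta$, every piece $Z$, and every branch
$e\subseteq V$. We construct partitions $\U=\R_0,\R_1,\dots$ such that
$\R_n$ is good over $V_n$, and $\R_{n+1}$ refines $\R_n$ without changing
it on $V_n$. Such a refinement remains good over $V_n$.

Suppose $\R_n$ and $k_0,\dots,k_{n-1}$ are chosen. A \emph{trip} is the
restriction of some $\bar\theta^j$, $j\ge1$, to the points which visit
given pieces of $\U$ at times $0,\dots,j$. Here the first piece is in
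$L_n$, the last is outside $V_n$, and the others are in $V_n$. Let
$\mathcal F$ consist of the pieces of $\R_n$ in $L_n$ and their images
under finite compositions of trips of either kind.

We claim that $\mathcal F$ is finite. The arrow of a trip from $x$ is the
root of the class over $V_n$ which contains both $\sigma x$ and $\tau x$.
So the arrow of a composition of trips is that of a $\sigma$-path over
$V_{n+1}$. Hence the increment of $c$ along any final segment of such a
composition is at least $-2r_{n+1}$. Everything takes place in the compact
set $K=V_{n+1}\cup\bar\sigma(V_{n+1})\cup\bar\tau(V_{n+1})$. Choose
$\delta$ so that the pieces of $\R_n$ and $\U$ which meet $K$, and the sets
$\bar\theta(U)$ for pieces $U\subseteq V_{n+1}$ of $\U$, are unions of
balls of radius $\delta$.

A point within $2^{-2r_{n+1}}\delta$ of the end of an orbit under a
composition of trips can be pulled back along that orbit one step at a
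time, staying within $\delta$ of it. So every member of $\mathcal F$ is a
union of balls of radius $2^{-2r_{n+1}}\delta$. The compact ultrametric
space $K$ contains only finitely many such sets, which proves the claim.

Let $\R_{n+1}$ be generated by $\R_n$ and $\mathcal F$. Trips are injective
and preserve $\mathcal F$, so they carry pieces of $\R_{n+1}$ to unions of
pieces.

Now consider the sets $e\cap\bar\theta'^{-1}(Z)$, for branches
$e\subseteq V_n$ and pieces $Z\subseteq\bar\theta'(e)$ of $\R_{n+1}$. By
goodness, each lies in one piece and maps onto one piece, so we may regard
them as edges. By expansion, the cylinder of a path of $k$ such edges has
diameter tending uniformly to $0$ as $k\to\infty$. Choose $k_n$ so that
each cylinder of length $k_n$ is contained in, or disjoint from, each set
$\bar\theta(Z)$ with $Z\subseteq L_n$ a piece of $\R_{n+1}$.

Let $e\subseteq L_n$ be a branch. Either $\bar\theta'|_e$ is a trip, or
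each nonempty $\bar\theta(Z\cap e)$ is a union of cylinders of length
$k_n$, which the remaining $k_n$ steps map onto pieces. In both cases
$\bar\theta'(Z\cap e)$ is a union of pieces. Thus $\R_{n+1}$ is good over
$V_{n+1}$.

The limit $\R$ is a partition which is good over $D$. With edges as above,
conditions (i) and (ii) for a model hold. Suppose two points have the same
itinerary. If it is finite, they are equal because $\bar\theta'$ is
injective on edges. If it is infinite and stays in some $V_n$, they are
equal by expansion. Otherwise, for infinitely many $n$ it reaches $L_n$ by
a path over $V_n$. The distance between the points is then at most
$2^{r_n}2^{-n-r_n}$ for these $n$, so again they are equal.
\end{proof}

\begin{cor}\label{cor-five}
Suppose two models have expanding bases $\sigma\approx_h\tau$, where $h$ is
proper and constant on the vertices of both. Then their graphs are
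connected by five moves.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem-push} with $\U$ refining the vertices and edges of
both models. The push is carried out on the first model by substitutions as
in Proposition~\ref{prop-direct}: at a vertex of height $n$, replace every
edge ending in $V_n$ by its continuations, and do this $k_n$ times. This is
a triangular transfer. The new edges are unions of branches, so $\R$ is a
Markov refinement of the new model. By Lemma~\ref{lem-refine}, two moves
therefore lead from the first graph to the graph of $(\sigma',\R)$.
Likewise two moves lead from the second graph to that of $(\tau',\R)$.
Lemma~\ref{lem-same} supplies the fifth move.
\end{proof}

\begin{thm}\label{thm-infinite}
For countable row-finite graphs $E$ and $F$ with no sinks, the following
are equivalent:
\begin{enumerate}
\item[(i)] $\G_E\cong\G_F$;
\item[(ii)] $E$ and $F$ are connected by finitely many moves;
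\item[(iii)] $E$ and $F$ are connected by at most $89$ moves.
\end{enumerate}
The same holds for graphs with sinks if the isomorphism in {\rm(i)} is
required to match the finite paths.
\end{thm}

\begin{proof}
By Proposition~\ref{prop-direct}, it is enough to show that (i) implies
(iii). Take the standard model of $E$ and the model of $F$ given by
Lemma~\ref{lem-start}, and apply Proposition~\ref{prop-sixteen}. Let $\U$
refine the vertices and edges of both models, and let all the heights in
that proposition be constant on its pieces.

Apply Lemma~\ref{lem-push} to the pairs $\sigma_j\approx_g\sigma_j$ and
$\tau_j\approx_{g'}\tau_j$, for $0\le j\le8$. We obtain eighteen models
whose vertices refine $\U$, with expanding bases
$\sigma_j'\approx_g\sigma_j$ and $\tau_j'\approx_{g'}\tau_j$. As in the
proof of Corollary~\ref{cor-five}, the graph of $\sigma_0'$ is two moves
from $E$, and the graph of $\tau_0'$ is two moves from $F$. By the
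refinement properties of the heights,
$$\sigma_{j-1}'\approx_{h_j}\sigma_j',\qquad
\sigma_8'\approx_{g''}\tau_8',\qquad
\tau_{j-1}'\approx_{h_j'}\tau_j'.$$
Corollary~\ref{cor-five} applies to each of these seventeen pairs. The
total is $2+17\cdot5+2=89$ moves.
\end{proof}

Combining this with the theorem of \cite{bcw} quoted in the introduction,
we have:

\begin{cor}
Two countable row-finite graphs with no sinks have $C^*$-algebras which are
isomorphic by a diagonal-preserving isomorphism if and only if they are
connected by at most $89$ moves.
\end{cor}

\begin{rem}
The condition on finite paths can be removed at the cost of one more
operation at each end. An isolated infinite path with trivial isotropy
eventually runs along distinct vertices $v_0\to v_1\to\cdots$, each of
which emits one edge. Choose one such tail for each orbit of these points,
and reverse its edges, so that $v_0$ becomes a sink. This only reverses
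some steps in the trees $\G_x$, all of them over vertices which are single
points, so the groupoid is unchanged. Afterwards the finite paths are
exactly the isolated points with trivial isotropy. Hence two arbitrary
row-finite graphs have isomorphic groupoids if and only if the graphs
prepared in this way are connected by at most $89$ moves.
\end{rem}

%------------------------------------------------------------------------
\section{Counterexamples}
\label{sec-counter}
%------------------------------------------------------------------------

The examples below explain the form of Theorem~\ref{thm-infinite}.

\begin{ex}
For infinite graphs, primitive equivalence and explosion do not generate
groupoid isomorphism. Also, Theorem~\ref{thm-finite} fails even when
infinite iterated explosions and triangular transfers are allowed.

Let $E$ be the infinite binary tree, directed away from its root. Let $F$
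be $E$ with a path $\cdots\to u_2\to u_1$ leading into the root. Both
graphs are connected and locally finite, with no sinks and no multiple
edges. Both groupoids are the product of the Cantor set $Y$ of ends of the
tree with the full equivalence relation on a countably infinite set.

Call the set of orbits which meet $Z(v)$ the \emph{support} of $v$. It is a
nonempty clopen subset of $Y$. In any iterated explosion of $E$, each level
of the tree has finitely many descendants, and the diameters of their
supports tend to $0$. So no support occurs infinitely often. In any
iterated explosion of $F$, the support of a descendant of $u_n$ is a union
of supports of the finitely many descendants of the root. So some support
occurs infinitely often.

This property is preserved by triangular transfers, by
Proposition~\ref{prop-direct}. It is also preserved by a single explosion
or its inverse, since these affect only finitely many supports. Both
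assertions follow.
\end{ex}

\begin{ex}
The ordering in a triangular transfer cannot be omitted. In the graph
$v_1\to v_2\to\cdots$, substitute $B_{v_{n+1}}$ for $\e_{v_{n+1}}$ in every
row $v_n$ at once. The groupoid had one orbit, and it now has two.
\end{ex}

\begin{ex}
Some provision for sinks is necessary. The graph $v_1\to v_2\to\cdots$ and
its reverse have isomorphic groupoids. Only one of them has a sink, and
moves preserve the number of sinks.
\end{ex}

We have not tried to minimize the numbers $8$ and $89$, and we have not
treated graphs with infinite emitters. The size of the explosions in
Theorem~\ref{thm-finite} depends on the isomorphism from which we start. It
would be interesting to find the best bound on this size in terms of the
two graphs alone.

\begin{thebibliography}{99}

\bibitem{amp}
P.~Ara, M.~A. Moreno, and E.~Pardo, \emph{Nonstable $K$-theory for graph
algebras}, Algebr. Represent. Theory \textbf{10} (2007), 157--178.

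\bibitem{aer}
S.~E. Arklint, S.~Eilers, and E.~Ruiz, \emph{Geometric classification of
isomorphism of unital graph $C^*$-algebras}, New York J. Math. \textbf{28}
(2022), 927--957.

\bibitem{br}
K.~A. Brix and E.~Ruiz, \emph{Unital shift equivalence}, arXiv:2504.09889.

\bibitem{bcw}
N.~Brownlowe, T.~M. Carlsen, and M.~F. Whittaker, \emph{Graph algebras and
orbit equivalence}, Ergodic Theory Dynam. Systems \textbf{37} (2017),
389--417.

\bibitem{ceor}
T.~M. Carlsen, S.~Eilers, E.~Ortega, and G.~Restorff, \emph{Flow
equivalence and orbit equivalence for shifts of finite type and isomorphism
of their groupoids}, J. Math. Anal. Appl. \textbf{469} (2019), 1088--1110.

\bibitem{CK}
J.~Cuntz and W.~Krieger, \emph{A class of $C^*$-algebras and topological
Markov chains}, Invent. Math. \textbf{56} (1980), 251--268.

\bibitem{ds}
D.~Drinen and N.~Sieben, \emph{$C^*$-equivalences of graphs}, J. Operator
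Theory \textbf{45} (2001), 209--229; arXiv:math/9810100.

\bibitem{errs}
S.~Eilers, G.~Restorff, E.~Ruiz, and A.~P.~W. S\o rensen, \emph{The
complete classification of unital graph $C^*$-algebras: geometric and
strong}, Duke Math. J. \textbf{170} (2021), 2421--2517.

\bibitem{er}
S.~Eilers and E.~Ruiz, \emph{Refined moves for structure-preserving
isomorphism of graph $C^*$-algebras}, arXiv:1908.03714.

\bibitem{efw}
M.~Enomoto, M.~Fujii, and Y.~Watatani, \emph{$K_0$-groups and
classifications of Cuntz-Krieger algebras}, Math. Japon. \textbf{26}
(1981), 443--460.

\bibitem{krieger}
W.~Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic
Theory Dynam. Systems \textbf{2} (1982), 195--202.

\bibitem{kprr}
A.~Kumjian, D.~Pask, I.~Raeburn, and J.~Renault, \emph{Graphs, groupoids,
and Cuntz-Krieger algebras}, J. Funct. Anal. \textbf{144} (1997), 505--541.

\bibitem{lm}
D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and
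coding}, Cambridge Univ. Press, 1995.

\bibitem{mm}
K.~Matsumoto and H.~Matui, \emph{Continuous orbit equivalence of
topological Markov shifts and Cuntz-Krieger algebras}, Kyoto J. Math.
\textbf{54} (2014), 863--877.

\bibitem{williams}
R.~F. Williams, \emph{Classification of subshifts of finite type}, Ann. of
Math. \textbf{98} (1973), 120--153; errata \textbf{99} (1974), 380--381.

\end{thebibliography}

\end{document}
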